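\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rF}{\mathrm F}
\newcommand{\rH}{\mathrm H}
\newcommand{\Rbar}{\overline R}
\newcommand{\Kbar}{\overline K}
\newcommand{\cXbar}{\overline{\mathcal X}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\textnormal{\'et}}
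\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[The relative Fontaine--Messing theorem]{A short proof of the relative Fontaine--Messing theorem over power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be smooth and proper over $R=W(k)[\![t_1,\dots,t_d]\!]$, where $k$ is perfect of odd characteristic $p$. By a theorem of Liu, Moon and Patel, the torsion crystalline cohomology of $X/R$ in degree at most $p-2$ is a Fontaine--Laffaille module, and its Galois representation is the torsion \'etale cohomology. We give a short proof, which needs neither the syntomic topology nor a structure theory of Fontaine--Laffaille modules.
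\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of odd characteristic $p$. Write $W=W(k)$ and $R=W[\![t_1,\dots,t_d]\!]$, and let $X$ be a scheme smooth and proper over $R$. Liu, Moon and Patel \cite{LMP} carried the torsion comparison theorem of Fontaine and Messing from the base $W$ to the base $R$. This paper gives a shorter proof of their theorem.

\subsection{The classical theorem}

Put $K=W[1/p]$, and let a subscript $n$ denote reduction modulo $p^n$.

\begin{theorem}[\cite{FM}, \cite{Kato}]\label{thm-FM}
Let $Z$ be smooth and proper over $W$, and let $i\le p-2$. Then $\rH^i_\cris(Z_n/W_n)$ is a Fontaine--Laffaille module in the sense of \cite{FL}, and the associated representation of $\Gal(\Kbar/K)$ is $\rH^i_\et(Z_{\Kbar},\Z/p^n)$.
\end{theorem}

The Fontaine--Laffaille functor preserves lengths, so in particular
\begin{equation}\label{eq-length}
\length_{\Z_p}\rH^i_\et(Z_{\Kbar},\Z/p^n)\le \length_W\rH^i_\cris(Z_n/W_n).
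\end{equation}
This inequality is all that we use of Theorem \ref{thm-FM}. It also follows from \cite[Thm.~1.1]{BMS} and the universal coefficient sequences.

\subsection{The main theorem}

Extend the Frobenius $\varphi$ of $W$ to $R$ by $\varphi(1+t_a)=(1+t_a)^p$, and let $\wh\Omega_R=\bigoplus_aR\,dt_a$.

\begin{defn}[cf.\ {\cite{Faltings}, \cite[Def.~1.4]{LMP}}]\label{def-FL}
A \emph{Fontaine--Laffaille module over $R_n$} consists of the following data.
\begin{enumerate}
\item A filtered $R_n$-module $M$ which has an \emph{adapted basis}. This means that
\[
M=\bigoplus_{l=1}^m(R/p^{a_l})\,e_l,\qquad \rF^jM=\bigoplus_{h_l\ge j}(R/p^{a_l})\,e_l
\]
for some integers $a_l\ge1$ and some \emph{weights} $h_l\ge0$.
\item Semilinear maps $\varphi_j\colon\rF^jM\to M$ whose images generate $M$, such that $\varphi_j=p\varphi_{j+1}$ on $\rF^{j+1}M$.
\item An integrable connection $\nabla\colon M\to M\otimes_R\wh\Omega_R$ such that $\nabla(\rF^jM)\subset\rF^{j-1}M\otimes_R\wh\Omega_R$ and $\nabla\varphi_j=(\varphi_{j-1}\otimes p^{-1}d\varphi)\nabla$.
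\end{enumerate}
\end{defn}

Let $\Rbar$ be the normalization of $R$ in a universal finite \'etale cover of $\Spec R[1/p]$, and let $G_R=\Gal(\Rbar[1/p]/R[1/p])$. If the weights of $M$ are at most $r\le p-2$, one has the representation
\[
T_\cris(M)=\bigl(\rF^r(A_\cris(R)\otimes_RM)\bigr)^{\varphi_r=1}(-r)
\]
of $G_R$, recalled in \S\ref{subsec-Tcris}.

\begin{theorem}[{\cite[Thm.~1.5]{LMP}}]\label{thm-main}
Let $i\le p-2$ and $n\ge1$.
\begin{enumerate}
\item The groups $\rF^jM^i=\rH^i_\cris(X_n/R_n,J^{[j]})$ inject into $M^i=\rH^i_\cris(X_n/R_n)$. With this filtration, the divided Frobenii and the Gauss--Manin connection, $M^i$ is a Fontaine--Laffaille module over $R_n$ with weights at most $i$.
\item There is a $G_R$-equivariant isomorphism, natural in $X$,
\[
\iota\colon T_\cris(M^i)\xrightarrow{\ \sim\ }\rH^i_\et(X_{\Rbar[1/p]},\Z/p^n).
\]
\end{enumerate}
\end{theorem}

\subsection{Earlier work and the strategy of the proof}

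Over a smooth base, Faltings \cite[Thm.~6.2]{Faltings} proved such a comparison under a bound on the relative dimension, which can be dropped for projective morphisms. Theorem \ref{thm-main} has neither hypothesis. In \cite{LMP}, part (1) is deduced from a structure theory of Fontaine--Laffaille modules over $R$ and an induction on $d$. For part (2), syntomic sheaves are built over $R$ and over its perfection and then glued on a syntomic-\'etale site. The resulting map is identified on one fibre with the isomorphism of Theorem \ref{thm-FM}. Over a discrete valuation ring there are also approaches through $A_{\inf}$-cohomology and prisms \cite{Min,LiLiu}, and \cite{TVX,IKY} relate Fontaine--Laffaille modules to prismatic $F$-gauges.

For (1) we work with a complex instead of its cohomology. We represent the filtered de Rham cohomology of $X/R$ by a minimal complex of free modules. By the Cartier isomorphism, each determinantal ideal $I$ of a differential in low degree satisfies $I\subset\varphi(I)R$. This forces a nonzero $I$ to be generated by a power of $p$. Gaussian elimination then puts the complex in a filtered Smith normal form, and (1) can be read off for all $n$ and $d$ at once.

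For (2) we map the \v Cech--Alexander complex to the pro-\'etale cohomology of the sheaf $\bbA_\cris$ by $T\mapsto[T^\flat]$. Taking Frobenius invariants gives $\iota$. By \eqref{eq-length} it is enough to prove that $\iota$ is injective, and this can be checked on the fibre $t_1=\dots=t_d=0$. There the kernel of the associated graded map is killed by $(\zeta_p-1)^r$. Since $r<p-1$, this is too small for $\iota$ to have a kernel.

Several ingredients are borrowed. Arguments modulo $p$ with minimal complexes and with Fitting ideals appear in \cite[\S4.1]{DI} and \cite[Thm.~2.1]{Faltings}. Lemma \ref{lem-Cartier} goes back to \cite{Mazur,FM,Kato}, and Proposition \ref{prop-count} follows the method of \cite[Thm.~2.4]{Faltings}. The period map is a variant of those in \cite{Faltings,Tsuji,TanTong} and \cite[\S12]{BMS}. The idea of testing a global map on one fibre is that of \cite{LMP}. Proposition \ref{prop-HT} adapts an argument of Min \cite{Min}, who used the d\'ecalage functor of \cite{BMS} to obtain a noncanonical isomorphism of modules over $W$. To our knowledge, the normal form (Proposition \ref{prop-normal}) and the injectivity argument (\S\ref{subsec-proof}) are new.

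No result of \cite{LMP} is used. Besides \eqref{eq-length} and the foundations of crystalline cohomology and of adic and perfectoid spaces, we quote two theorems about a single fibre: the primitive comparison theorem and the local computation of the cohomology of $\wh\cO^+$. Both are stated in Theorem \ref{thm-inputs}.

\subsection{Outline}

In \S\ref{sec-T} we compute the length of $T_\cris(M)$. Part (1) of the theorem is proved in \S\ref{sec-FL} and part (2) in \S\ref{sec-comp}. The appendix states what we need about perfectoid rings and the pro-\'etale site.

\subsection{Notations}

We write $\gamma_j$ for divided powers. Completions and formal schemes are $p$-adic, and differential forms on a (formal) scheme are relative to its base ring. Filtrations are decreasing, with $\rF^j=\rF^0$ for $j\le0$. We put $\varphi^*=R\otimes_{\varphi,R}(-)$; note that $\varphi\colon R\to R$ is finite and free. We regard $W$ and $k$ as $R$-algebras through $t_a\mapsto0$. Let $C$ be the completion of $\Kbar$, and let $\fm$ be the maximal ideal of $\cO_C$. We fix an embedding $\cO_{\Kbar}\subset\Rbar$ and write $S$ for the completion of $\Rbar$.

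\section{Period rings and associated Galois representations}\label{sec-T}

In this section we recall the functor $T_\cris$, compute its length, and show that it is unchanged by specialization.

\subsection{Period rings}\label{subsec-rings}

By a \emph{perfectoid ring} we mean the ring $E=B^+$ of a perfectoid affinoid $(C,\cO_C)$-algebra $(B,B^+)$. Examples are $\cO_C$ and $S$ (Appendix \ref{app}). The kernel of $\theta\colon W(E^\flat)\to E$ is generated by $\xi=p-[p^\flat]$. We also write $\xi$ for its image in $E^\flat$. Let $A(E)$ be the completed divided power envelope of $\ker\theta$, with its divided power filtration. Thus $A_\cris(R)=A(S)$ and $A_\cris=A(\cO_C)$. Fix a generator $\epsilon$ of $\Z_p(1)$ and put $\beta=\log[\epsilon]$. The following facts are standard (cf.\ \cite[\S6.1]{Brinon}); the first holds because $(p,\xi)$ is a regular sequence.
\begin{enumerate}
\item[(A1)] $A(E)$ is $p$-torsion free, and $\gr^jA(E)$ is free over $E$ with basis $\gamma_j(\xi)$. Hence $A(E)/\rF^jA(E)=W(E^\flat)/\xi^j$ for $j\le p$.
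\item[(A2)] For $j\le p-1$ the map $\varphi_j=p^{-j}\varphi$ sends $\rF^jA(E)$ into $A(E)$. From $\varphi(\xi)=p-(p-\xi)^p$ we get $\varphi_1(\xi)\equiv1$ modulo $(p,\rF^p)$.
\item[(A3)] We have $\varphi(\beta)=p\beta$ and $\beta\equiv[\epsilon]-1\equiv\pi\xi$ modulo $\rF^2$, where $\pi\in\cO_C$ is a unit times $\zeta_p-1$. The divided powers of $[\epsilon]-1$ tend to $0$ $p$-adically.
\end{enumerate}
As $\pi^{p-1}$ is a unit times $p$, we have
\begin{equation}\label{eq-small}
\pi^r\fm\not\subset p\cO_C\qquad\text{for }r\le p-2.
\end{equation}

Choose compatible $p$-power roots of each $1+t_a$ in $\Rbar$. They give a map to $S$ from the completion of $\varinjlim_\varphi R$, which is the ring of Witt vectors of a perfect ring. This map therefore lifts to $W(S^\flat)$. We obtain a $\varphi$-equivariant lift
\[
\lambda\colon R\to W(S^\flat),\qquad 1+t_a\mapsto[(1+t_a)^\flat],
\]
of $R\to S$. For a perfectoid $S$-algebra $E$, we view $A(E)$ as an $R$-algebra through $\lambda$. Since $\Rbar$ is integral over $R$, the map $R\to W$ extends to an $\cO_{\Kbar}$-algebra map $\Rbar\to\cO_{\Kbar}$. We fix one, and so make $\cO_C$ an $S$-algebra.

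\subsection{The functor $T_\cris$}\label{subsec-Tcris}

Let $M$ satisfy (1) and (2) of Definition \ref{def-FL}, with weights at most $r\le p-2$. For a perfectoid $S$-algebra $E$, give $M_E=A(E)\otimes_RM$ the tensor product filtration. By (A1),
\begin{equation}\label{eq-fil}
\rF^jM_E=\bigoplus_l\bigl(\rF^{j-h_l}A(E)/p^{a_l}\bigr)e_l .
\end{equation}
For $j=r$ and $j=r+1$, define $\varphi_j\colon\rF^jM_E\to M_E$ by $\varphi_j(\alpha e_l)=\varphi_{j-h_l}(\alpha)\otimes\varphi_{h_l}(e_l)$. Then
\begin{equation}\label{eq-divisible}
\varphi_r=p\varphi_{r+1}\qquad\text{on }\rF^{r+1}M_E .
\end{equation}
Let $\Sigma(M,E)$ be the two-term complex $\varphi_r-1\colon\rF^rM_E\to M_E$, and let $V(M,E)$ be the kernel of $\varphi_r-1$.

By definition $T_\cris(M)=V(M,S)(-r)$. The Galois action comes from viewing $M_S$ as the value on $A(S)$ of the crystal $(M,\nabla)$. In multi-index notation,
\begin{equation}\label{eq-action}
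g(\alpha\otimes x)=\sum_Ig(\alpha)\,\gamma_I\bigl(g\lambda(t)-\lambda(t)\bigr)\otimes\nabla(\partial/\partial t)^I(x).
\end{equation}
Each $g\lambda(t_a)-\lambda(t_a)$ is a multiple of $[\epsilon]-1$, so the coefficients tend to $0$.

\begin{proposition}\label{prop-count}
The group $V(M,S)$ has length $\sum_la_l$, and $V(M,S)\to V(M,\cO_C)$ is bijective.
\end{proposition}

The proof rests on the following description of $\Sigma(M,E)$.

\begin{lemma}\label{lem-AS}
Suppose that $pM=0$. Let $\Theta\in\mathrm{GL}_m(S^\flat)$ be the image under $\lambda$ of the matrix whose columns are the $\varphi_{h_l}(e_l)$, and let $\Lambda=\mathrm{diag}(\xi^{r-h_l})$. Then $\Sigma(M,E)$ is quasi-isomorphic, functorially in $E$, to
\[
\psi\colon(E^\flat)^m\to(E^\flat)^m,\qquad\psi(x)=\Theta x^{(p)}-\Lambda x,
\]
where $x^{(p)}=(x_l^p)_l$. For each $b$, the solutions of $\psi(x)=b$ are the sections of a finite \'etale cover of $\Spec E^\flat[1/\xi]$ of degree $p^m$.
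\end{lemma}

\begin{proof}
Since $pM=0$, we have $\varphi_j(e_l)=0$ for $j<h_l$. So the $\varphi_{h_l}(e_l)$ generate $M$, and $\Theta$ is indeed invertible. By \eqref{eq-divisible}, $\varphi_r-1$ acts as $-1$ on $\rF^{r+1}M_E$, so we may divide both terms of $\Sigma(M,E)$ by this submodule. Use the basis $\xi^{r-h_l}e_l$ in the source and the basis $e_l$ in the target. By (A1) and (A2), the quotient complex is the map
\[
(E^\flat)^m/\xi(E^\flat)^m\longrightarrow(E^\flat)^m/\xi\Lambda(E^\flat)^m
\]
induced by $\psi$. Now
\[
\psi(\xi y)=\xi\Lambda\bigl(\xi^{p-1}\Lambda^{-1}\Theta y^{(p)}-y\bigr),
\]
and $\xi$ divides $\xi^{p-1}\Lambda^{-1}$ because $r\le p-2$. As $E^\flat$ is $\xi$-adically complete, $\psi$ maps $\xi(E^\flat)^m$ bijectively onto $\xi\Lambda(E^\flat)^m$. This proves the first claim.

The equations $x^{(p)}=\Theta^{-1}(\Lambda x+b)$ define an $E^\flat$-algebra which is free of rank $p^m$. Their Jacobian matrix is $-\Theta^{-1}\Lambda$, so this algebra is \'etale after inverting $\xi$. All solutions over $E^\flat[1/\xi]$ lie in $E^\flat$, which is integrally closed in $E^\flat[1/\xi]$.
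\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-count}]
We show at the same time that $\varphi_r-1$ is surjective for $E=S$ and $E=\cO_C$. For both rings, $\Spec E^\flat[1/\xi]$ is connected and all its finite \'etale covers split (Appendix \ref{app}). So if $pM=0$, everything follows from Lemma \ref{lem-AS}. In general $pM$ and $M/pM$ again satisfy (1) and (2) of Definition \ref{def-FL}. By \eqref{eq-fil} the sequence
\[
0\to\Sigma(pM,E)\to\Sigma(M,E)\to\Sigma(M/pM,E)\to0
\]
is exact, and we conclude by induction on the exponent of $M$.
\end{proof}

\section{The Fontaine--Laffaille structure on crystalline cohomology}\label{sec-FL}

In this section we prove Theorem \ref{thm-main}(1). We first recall a complex on which all the structures are visible, and then put it in normal form.

\subsection{The \v Cech--Alexander complex}\label{subsec-CA}

Let $\fX$ be the completion of $X$. An \emph{embedding system} is an immersion $U\to Y$ of the following kind. The source $U$ is the disjoint union of the members of a finite affine open cover of $\fX$. The target $Y$ is a smooth affine formal $R$-scheme with $\Omega^1_Y$ free, equipped with a Frobenius lift compatible with that of $R$. The system is \emph{toric} if $Y=\Spf R\langle T_1^{\pm1},\dots,T_N^{\pm1}\rangle$ and $\varphi(T_b)=T_b^p$.

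There is a toric system with $U\to Y$ closed. Indeed, for any function $x$, one of $x$ and $1+x$ is invertible near a given point, and an idempotent $e$ is recovered from the unit $2e-1$. So for a suitable cover, $\cO(U)$ is topologically generated by finitely many units.

Let $U^m$ and $Y^m$ be the $(m+1)$-fold fibre powers of $U$ over $\fX$ and of $Y$ over $R$. Let $\cD^m$ be the direct image on $\fX$ of the structure sheaf of the completed divided power envelope of $U^m\to Y^m$, with its divided power filtration. Locally this envelope is a completed divided power polynomial algebra over $\cO_{U^m}$. Hence $\cD^m$ and its graded pieces are $p$-torsion free. If $x$ is in the ideal of $U^m$, then $\varphi(x)\equiv x^p\equiv0$ modulo $p\cD^m$. It follows that $\varphi_j=p^{-j}\varphi$ maps $\rF^j\cD^m$ into $\cD^m$ for $j\le p-1$.

Let $\cD$ be the complex attached to the cosimplicial ring $\cD^\bullet$. There are filtered quasi-isomorphisms
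\begin{equation}\label{eq-zigzag}
\cD\longleftarrow\Tot(\cD^\bullet\otimes\Omega^*_{Y^\bullet})\longrightarrow\Tot(\Omega^*_{U^\bullet})\longleftarrow\Omega^*_{\fX},
\end{equation}
where $\Omega^q$ has filtration degree $q$. For the first arrow, $\rF^{j-q}\cD^\bullet\otimes\Omega^q_{Y^\bullet}$ is contractible when $q>0$ (see the proofs of \cite[Lem.~2.15, 2.17]{BdJ}). The second is the filtered Poincar\'e lemma \cite[Thm.~7.2]{BO}, and the third is the \v Cech resolution. All three are multiplicative, and they are $\cO_\fX$-linear on graded pieces. The sheaves $\rF^j\cD^m$ are acyclic because $U^m$ is affine. So for $D=\Gamma(\fX,\cD)$ we have
\[
\rH^i(\rF^jD/p^n)=\rH^i_\cris(X_n/R_n,J^{[j]}),
\]
and the maps $\varphi_j$ induce the divided Frobenii \cite[Ch.~I]{Kato}.

The construction applies to open subsets of $\fX$ and commutes with restriction. Two systems $U\to Y$ and $U'\to Y'$ are dominated by their product $U\times_\fX U'\to Y\times Y'$. By \eqref{eq-zigzag}, the complex $\cD$ is therefore independent of the system up to $\varphi$-equivariant filtered quasi-isomorphism.

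For a toric system, let $\partial_a$ be the derivation of $\cO(Y^m)$ that extends $\partial/\partial t_a$ and kills the coordinates of the torus. It extends to $\cD^m$ by $\partial_a\gamma_j(x)=\gamma_{j-1}(x)\partial_ax$. The $\partial_a$ are commuting endomorphisms of the complex $D$, and they induce the Gauss--Manin connection. They satisfy
\[
\partial_a(\rF^jD)\subset\rF^{j-1}D,\qquad\partial_a\varphi=p(1+t_a)^{p-1}\varphi\partial_a .
\]
Dividing by $p^j$ gives condition (3) of Definition \ref{def-FL}. The relation $\varphi_j=p\varphi_{j+1}$ is clear. It remains to find an adapted basis of $M^i$ and to show that the images of the $\varphi_j$ generate.

\begin{rem}
In \cite{FM,LMP} the operators are defined on syntomic sheaves, with the same result. To see this, adjoin to $\cO(U)$ all $p$-power roots of the $1+t_a$ and the $T_b$, and let $B^\bullet$ be the \v Cech nerve of this cover of $\fX$. The syntomic structure sheaf takes $B^m$ to the divided power envelope of $R\otimes_WW_n(B^{m,\flat})\to B^m/p^n$. The $R$-linear map $T_b\mapsto1\otimes[T_b^\flat]$ from $D/p^n$ to this \v Cech complex induces the canonical identification of the cohomology groups. It commutes with $\varphi$ and $\partial_a$. On both sides, $\varphi_j$ modulo $p^n$ is determined by $\varphi$ modulo $p^{n+j}$.
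\end{rem}

\subsection{A minimal model}

For a filtered complex $N$ whose terms and graded pieces are $p$-torsion free, put
\[
\wt N=\sum_{j=0}^{p-1}p^{-j}\rF^jN\subset N[1/p].
\]
The partial sums filter $\wt N$ with quotients $N$ and $\rF^jN/p$ for $1\le j\le p-1$. Hence $N\mapsto\wt N$ takes filtered quasi-isomorphisms to quasi-isomorphisms, and $\wt D=\mathrm R\Gamma(\fX,\wt\cD)$. The Frobenius extends to an $R$-linear map $\Phi\colon\varphi^*\wt D\to D$.

\begin{lemma}\label{lem-Cartier}
The complex $k\otimes^{\mathbb L}_R\Cone(\Phi)$ has no cohomology in degrees $\le p-2$.
\end{lemma}

\begin{proof}
It suffices to prove this for the map of complexes of sheaves $\varphi^*\wt\cD\to\cD$. The question is then local and independent of the embedding system, so we may take $U=Y=\fX$. In this case all arrows in \eqref{eq-zigzag} commute with $\varphi$, and we may replace $\cD$ by $\Omega^*_\fX$.

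For $q\le p-1$, the term of degree $q$ in $\wt{\Omega^*_\fX}$ is $p^{-q}\Omega^q_\fX$. So the differentials leaving degrees $q\le p-2$ vanish modulo $p$. Let $X'_k$ be the Frobenius twist of $X_k$. Then $\cH^q(k\otimes_R\varphi^*\wt{\Omega^*_\fX})$ equals $\Omega^q_{X'_k}$ for $q\le p-2$, and is a subsheaf of $\Omega^q_{X'_k}$ for $q=p-1$. The map $p^{-q}\varphi$ induces the inverse Cartier isomorphism $\Omega^q_{X'_k}\to\cH^q(\Omega^*_{X_k})$. Thus $k\otimes\Phi$ is bijective on $\cH^q$ for $q\le p-2$ and injective on $\cH^{p-1}$.
\end{proof}

Each $\gr^jD\simeq\mathrm R\Gamma(X,\Omega^j_X)[-j]$ is a perfect complex over the local ring $R$. So it has a \emph{minimal model} $G_j$: a bounded complex of finite free modules whose differential vanishes over $k$. We construct a filtered quasi-isomorphism $P\to D$ with $\gr^jP=G_j$ by descending induction. For large $j$ the complex $\rF^jD$ is acyclic, and we put $\rF^jP=0$. Given $\rF^{j+1}P$, lift the boundary map $G_j[-1]\to\rF^{j+1}D$ to $\rF^{j+1}P$ up to homotopy, and let $\rF^jP$ be the cone of the lift.

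The weights of $P^q$ lie in $[0,q]$, since $k\otimes G_j^q=\rH^{q-j}(X_k,\Omega^j)$. Choose adapted bases of the $P^q$, and write $h(e)$ for the weight of a basis vector $e$. For $q\le p-1$, the vectors $p^{-h(e)}e$ form a basis of $\wt P^q$. Let $\delta^q$ and $\wt\delta^q$ be the differentials of $P$ and $\wt P$. For $q\le p-2$, their matrices $(c_{fe})$ and $(\wt c_{fe})$ satisfy
\begin{equation}\label{eq-entries}
\wt c_{fe}=p^{h(f)-h(e)}c_{fe},\qquad c_{fe}=0\ \text{ if }h(f)<h(e).
\end{equation}

Represent $\Phi$ by a map of complexes $\Phi\colon\varphi^*\wt P\to P$. By Lemma \ref{lem-Cartier}, the minimal model of its cone lies in degrees $\ge p-1$. Hence
\begin{equation}\label{eq-Phi}
\rH^q(R'\otimes_R\Phi)\ \text{ is bijective for $q\le p-2$ and every $R$-algebra $R'$.}
\end{equation}

Write $I_s(u)$ for the ideal generated by the $s\times s$ minors of a matrix $u$.

\begin{lemma}\label{lem-minors}
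We have
\begin{equation}\label{eq-minors}
I_s(\delta^q)\subset\varphi\bigl(I_s(\wt\delta^q)\bigr)R\qquad\text{for all }s\ge1\text{ and }q\le p-2.
\end{equation}
\end{lemma}

\begin{proof}
Let $q\le p-2$. By \eqref{eq-entries} and the minimality of $\gr P$, both $\wt\delta^{q-1}$ and $\wt\delta^q$ vanish over $k$. So $k\otimes\varphi^*\wt P^q$ is the $q$-th cohomology group of $k\otimes\varphi^*\wt P$, and \eqref{eq-Phi} shows that $k\otimes\Phi^q$ is injective. As $\wt P^q$ and $P^q$ have the same rank, $\Phi^q$ is invertible. Now take minors in $\delta^q=\Phi^{q+1}\circ\varphi^*\wt\delta^q\circ(\Phi^q)^{-1}$.
\end{proof}

\subsection{The normal form}

Call a filtered complex \emph{elementary} if it has the form $Re\to Rf$, $e\mapsto p^af$, where $e$ and $f$ have the same weight.

\begin{proposition}\label{prop-normal}
As a filtered complex, $P$ is a direct sum of elementary complexes and a complex $P'$ whose differentials leaving degrees $\le p-2$ are zero.
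\end{proposition}

We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Let $i\le p-2$. We compute $\rH^i(\rF^jP/p^n)$ one summand at a time. An elementary complex of weight $h$ contributes $R/p^{\min(a,n)}$ in each of its two degrees if $j\le h$, and nothing if $j>h$. The complex $P'$ contributes $\rF^jP'^i/p^n$. So the $\rF^jM^i$ inject into $M^i$, and $M^i$ has an adapted basis with weights at most $i$.

The same decomposition shows that $\rH^i(\wt P/p^n)$ is generated by the images of the maps $p^{-j}\colon\rH^i(\rF^jP/p^n)\to\rH^i(\wt P/p^n)$. The composite of such a map with $\Phi$ is $\varphi_j$. By \eqref{eq-Phi} for $R'=R_n$ and the flatness of $\varphi$, the images of the $\varphi_j$ generate $M^i$.
\end{proof}

The computation is unchanged after base change to a $p$-torsion free $R$-algebra. In particular, for $i\le p-2$,
\begin{equation}\label{eq-bc}
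W\otimes_RM^i=\rH^i_\cris(X_{W,n}/W_n),\qquad
\cO_C\otimes_R\gr^qM^i=\rH^{i-q}(X_{\cO_C,n},\Omega^q).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-normal}]
We use only \eqref{eq-entries} and \eqref{eq-minors}, and argue by induction on the total rank. Suppose that $\delta=\delta^q$ is nonzero for some $q\le p-2$.

\emph{Finding a pivot.} Write $I_1(\delta)=p^a\mathfrak a$ with $\mathfrak a\not\subset pR$. By \eqref{eq-entries}, $I_1(\wt\delta)=p^a\mathfrak b$ with $\mathfrak b\subset\mathfrak a$. By \eqref{eq-minors}, $\mathfrak a\subset\varphi(\mathfrak b)R$. The images of these ideals in $R/p$ thus satisfy
\[
0\ne\overline{\mathfrak a}\subset\overline{\mathfrak b}^{\,p}\subset\overline{\mathfrak b}\,\overline{\mathfrak a},
\]
and Nakayama's lemma gives $\mathfrak b=R$. So some $\wt c_{fe}$ is $p^a$ times a unit. Since $p^a$ divides $c_{fe}$, it follows from \eqref{eq-entries} that $h(e)=h(f)$ and that $c_{fe}$ is $p^a$ times a unit.

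\emph{Elimination.} Replace $f$ by $p^{-a}\delta(e)$, and replace every other basis vector $e'$ of $P^q$ by $e'-(c_{fe'}/c_{fe})e$. The new bases are adapted, because $\delta(e)\in\rF^{h(f)}P^{q+1}$, and because $c_{fe'}\ne0$ implies $h(e')\le h(f)=h(e)$. In the new bases $\delta=(p^a)\oplus\delta'$. As $P$ is a torsion free complex, $\delta^{q+1}(f)=0$ and the image of $\delta^{q-1}$ has no $e$-component. So $Re\to Rf$ is a filtered direct summand of $P$.

\emph{The complement satisfies \eqref{eq-minors}.} In degrees $q\pm1$ we have only deleted a zero row or column. In degree $q$, all entries of $\delta'$ and $\wt\delta'$ are divisible by $p^a$, so
\[
I_{s+1}(\delta)=p^aI_s(\delta'),\qquad I_{s+1}(\wt\delta)=p^aI_s(\wt\delta').
\]
We may cancel $p^a$ in \eqref{eq-minors}, and the induction hypothesis applies.
\end{proof}

\section{The comparison map}\label{sec-comp}

In this section we construct $\iota$ and prove that it is bijective. Fix $i\le r\le p-2$, and put
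\[
M=M^i,\qquad H=\rH^i_\et(X_{\Rbar[1/p]},\Z/p^n).
\]

\subsection{Period sheaves}

Let $\cX$ be the adic generic fibre of $\fX$, and let $\cXbar\to\cX$ be the pro-\'etale $G_R$-cover defined by $\Rbar$. Let $\fX_C$ be the completed base change of $\fX$ to $\cO_C$, and let $\cX_C$ be its generic fibre. The map $S\to\cO_C$ lifts $\cX_C\to\cX$ to $\cXbar$. Cohomology of $\cXbar$ and $\cX_C$ will be pro-\'etale, and $\nu$ denotes the projection to the Zariski site of $\fX$ or $\fX_C$. By Lemma \ref{lem-etale},
\begin{equation}\label{eq-H}
H=\rH^i(\cXbar,\Z/p^n)=\rH^i(\cX_C,\Z/p^n).
\end{equation}

On either site, let $\bbA$ be the sheaf associated with $Z\mapsto A(\wh\cO^+(Z))$, where $Z$ runs through the affinoid perfectoid objects. It inherits a filtration and maps $\varphi_j$. By (A1) it is $p$-torsion free, and $\gr^j\bbA=\wh\cO^+\gamma_j(\xi)$.

\begin{lemma}\label{lem-fundamental}
The sequence
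\[
0\to\Z/p^n\xrightarrow{\ \beta^r\ }\rF^r\bbA_n\xrightarrow{\ \varphi_r-1\ }\bbA_n\to0
\]
is exact.
\end{lemma}

\begin{proof}
Since $\bbA$ is $p$-torsion free, we may assume $n=1$. Apply Lemma \ref{lem-AS} to the module $R/p$ of weight $0$. It replaces $\varphi_r-1$ by the map $x\mapsto x^p-\xi^rx$ on the tilt of $\wh\cO^+$. This map is locally surjective, because finite \'etale covers can be untilted. Its kernel is the constant sheaf $\mathbb F_p\,\xi^{r/(p-1)}$ of order $p$. By (A3), $\beta^r$ lies in the kernel of $\varphi_r-1$. It generates this kernel, since its image $\pi^r\xi^r$ in $\gr^r\bbA/p$ is nowhere zero.
\end{proof}

A $W(\cO_C^\flat)$-module is \emph{almost zero} if it is killed by $[c]$ for every nonunit $c\in\cO_C^\flat$. An element is almost zero if it generates such a module. Almost zero modules are stable under subquotients and extensions. For $\cO_C$-modules the condition means being killed by $\fm$.

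\begin{lemma}\label{lem-almost}
For $0\le a<b$, the map
\[
H\otimes_{\Z_p}\bigl(\rF^aA_\cris/\rF^bA_\cris\bigr)\longrightarrow\rH^i\bigl(\cX_C,(\rF^a\bbA/\rF^b\bbA)_n\bigr)
\]
has almost zero kernel and cokernel. Moreover, $\beta^r\colon H\to\rH^i(\cXbar,\bbA_n)$ is injective.
\end{lemma}

\begin{proof}
For $n=1$ and $b=a+1$, the first claim holds in every cohomological degree by Theorem \ref{thm-inputs}(1). The general case follows from the five lemma, since each $\gr^jA_\cris$ is flat over $\Z_p$.

Let $0\ne h\in H$. By \eqref{eq-small}, the element
\[
h\otimes\beta^r=h\otimes\pi^r\xi^r\in H\otimes\gr^rA_\cris\subset H\otimes(A_\cris/\rF^{r+1}A_\cris)
\]
is not almost zero. So $\beta^rh$ has nonzero image in $\rH^i(\cX_C,(\bbA/\rF^{r+1}\bbA)_n)$.
\end{proof}

\subsection{Construction of the comparison map}

Choose a toric embedding system $U\to Y$. Adjoin compatible $p$-power roots of $T_1,\dots,T_N$ to the generic fibre of $U$, and pull back to $\cXbar$. This gives a pro-\'etale cover $U_\infty\to\cXbar$, with \v Cech nerve $U^\bullet_\infty$. The group $G_R$ acts on $U^\bullet_\infty$ and fixes the chosen roots.

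Let $Z$ be affinoid perfectoid over $U^m_\infty$, and let $E=\wh\cO^+(Z)$. Each coordinate $T$ of $Y^m$ comes with an element $T^\flat\in E^\flat$. Define
\[
\cO(Y^m)\to W(E^\flat)\qquad\text{by $\lambda$ on $R$ and by }T\mapsto[T^\flat].
\]
This map commutes with $\varphi$ and lifts $\cO(U^m)\to E$. So it extends to the divided power envelopes, functorially in $Z$. We get a filtered $\varphi$-equivariant map of cosimplicial rings from $\cD^\bullet$ to the \v Cech complex of $\bbA$ for the cover $U_\infty$, and hence maps
\begin{equation}\label{eq-rho}
\rho\colon\rF^j\cD\to\mathrm R\nu_*\rF^j\bbA .
\end{equation}
They respect products and the $\varphi_j$. Passing to products of embedding systems shows that they do not depend on the system and are natural in $X$.

Modulo $p^n$ we obtain $R$-linear maps $\rF^jM\to\rH^i(\cXbar,\rF^j\bbA_n)$. By \eqref{eq-fil}, the rule $\rho(\alpha e_l)=\alpha\rho(e_l)$ extends them to
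\[
\rho\colon\rF^jM_S\to\rH^i(\cXbar,\rF^j\bbA_n),\qquad
\rho_C\colon\rF^jM_{\cO_C}\to\rH^i(\cX_C,\rF^j\bbA_n).
\]
These maps are compatible with each other and with change of $j$, and for $j=r$ they commute with $\varphi_r$.

\begin{lemma}\label{lem-equivariant}
The map $\rho\colon M_S\to\rH^i(\cXbar,\bbA_n)$ is $G_R$-equivariant.
\end{lemma}

\begin{proof}
Take $U\to Y$ closed. By \eqref{eq-action}, it suffices to prove the identity
\[
g\rho(x)=\sum_I\gamma_I\bigl(g\lambda(t)-\lambda(t)\bigr)\rho(\partial^Ix)\qquad(x\in D^m)
\]
in each of the rings $A(E)$ above. Both sides are ring homomorphisms in $x$, the right side by the Leibniz rule. They agree on the $t_a$ and on the coordinates $T^{\pm1}$. They are also congruent modulo the divided power ideal $\rF^1A(E)$, so they agree modulo $p^s$ on all $p^s$-th powers. These elements together generate the ring $\cO(Y^m)/p^s$. As $s$ is arbitrary, the two sides agree on $\cO(Y^m)$. They then agree on $D^m$, since $A(E)$ is torsion free and complete.
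\end{proof}

Let $x\in V(M,S)$. Then $\rho(x)\in\rH^i(\cXbar,\rF^r\bbA_n)$ is killed by $\varphi_r-1$. By Lemma \ref{lem-fundamental}, there is $\iota(x)\in H$ such that
\begin{equation}\label{eq-iota}
\rho(x)=\beta^r\iota(x)\qquad\text{in }\rH^i(\cXbar,\rF^r\bbA_n).
\end{equation}
By Lemma \ref{lem-almost}, the image of this equation in $\rH^i(\cXbar,\bbA_n)$ already determines $\iota(x)$. The group $G_R$ acts on $\beta$ through the cyclotomic character. So by Lemma \ref{lem-equivariant}, $\iota$ is an equivariant homomorphism $V(M,S)\to H(r)$. Twisting by $-r$, we obtain the comparison map
\[
\iota\colon T_\cris(M)\to H.
\]
It is $G_R$-equivariant and natural in $X$.

\subsection{The graded period map}

From now on we work on the fibre $\cX_C$.

\begin{proposition}\label{prop-HT}
The kernel of
\[
\gr^r\rho_C\colon\gr^rM_{\cO_C}\to\rH^i(\cX_C,\gr^r\bbA_n)
\]
is killed by $\pi^r$.
\end{proposition}

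\begin{proof}
Write $\cO=\cO_{\fX_C}$, $\Omega^q=\Omega^q_{\fX_C}$ and $L=\mathrm R\nu_*\wh\cO^+_{\cX_C}$. By \eqref{eq-zigzag} we have $\gr^q\cD\simeq\Omega^q_\fX[-q]$. For $q<p$, take the $q$-th graded piece of \eqref{eq-rho}, pull it back to $\fX_C$ and divide by $\xi^q$. This gives maps
\[
f_q\colon\Omega^q[-q]\to L
\]
in the derived category of $\cO$-modules, compatible with products. Put $\cK=\bigoplus_{q\le r}\Omega^q[-q]$ and $f=\sum_qf_q\colon\cK\to L$. By \eqref{eq-fil} and \eqref{eq-bc},
\[
\gr^rM_{\cO_C}=\bigoplus_{q\le r}\xi^{r-q}\,\cO_C\otimes_R\gr^qM=\rH^i(\fX_C,\cK/p^n),
\]
and $\gr^r\rho_C$ is the map $\rH^i(\fX_C,\cK/p^n)\to\rH^i(\fX_C,L/p^n)$ induced by $f$.

\emph{Step 1: the maps $f_q$ on cohomology sheaves.} Let $T$ be a unit on a small affine open subset of $\fX$. Use a toric system for this open subset with a one-element cover and with $T$ among the coordinates. Let $T'$ and $T''$ be the two pullbacks of $T$ to $Y^1$. Under \eqref{eq-zigzag}, the form $\dlog T$ corresponds up to sign to the cocycle $T''/T'-1\in\gr^1\cD^1$. On $U^1_\infty$ we have $T''^\flat/T'^\flat=\epsilon^c$, where $c$ is a $\Z_p$-valued cocycle representing the Kummer class $\kappa(T)$. By (A3), $[\epsilon^c]-1\equiv c\pi\xi$ modulo $\rF^2$. Hence $f_1(\dlog T)=\pm\pi\kappa(T)$. By multiplicativity,
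\begin{equation}\label{eq-dlog}
f_q(\dlog T_1\wedge\dots\wedge\dlog T_q)=\pm\pi^q\kappa(T_1)\cdots\kappa(T_q)\qquad\text{in }\cH^q(L)
\end{equation}
for any units $T_1,\dots,T_q$. Locally $\fX$ has \'etale coordinates which are units. So \eqref{eq-dlog} and Theorem \ref{thm-inputs}(2) show that $f_q$ maps $\Omega^q$ isomorphically onto $\pi^q\cH^q(L)$.

\emph{Step 2: d\'ecalage} (cf.\ \cite[\S6]{BMS}). Using a Godement resolution, represent $L$ by a torsion free differential graded $\cO$-algebra in degrees $\ge0$. Consider the subalgebra $\eta L\subset L$ given by
\[
(\eta L)^q=\{x\in\pi^qL^q:dx\in\pi^{q+1}L^{q+1}\}.
\]
Its cocycles in degree $q$ are the $\pi^qz$ with $z$ a cocycle of $L$. Such an element is a boundary in $\eta L$ exactly when $\pi z$ is a boundary in $L$. Thus $\cH^q(\eta L)=\cH^q(L)/\cH^q(L)[\pi]$. This sheaf is torsion free by Theorem \ref{thm-inputs}(2). So the inclusion $\eta L\subset L$ also maps $\cH^q(\eta L)$ isomorphically onto $\pi^q\cH^q(L)$.

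\emph{Step 3: $f$ factors through $\eta L$.} This is clear for the unit map $f_0$. By Step 2, the cone of $\tau^{\le1}\eta L\to\tau^{\le1}L$ is $(\cH^1(L)/\pi)[-1]$. By Step 1, $f_1$ maps to zero in this cone, so $f_1$ lifts to $\eta L$. For $q<p$, the surjection $(\Omega^1)^{\otimes q}\to\Omega^q$ is split by antisymmetrization. So $f_q$ is the composite
\[
\Omega^q[-q]\longrightarrow(\Omega^1[-1])^{\otimes q}\xrightarrow{\ f_1^{\otimes q}\ }L^{\otimes^{\mathbb L}q}\longrightarrow L,
\]
and it lifts as well, because $\eta L$ is a subalgebra. By Steps 1 and 2, the lifts form an isomorphism $\cK\simeq\tau^{\le r}\eta L$.

\emph{Step 4: conclusion.} We have identified $f$ with the composite
\[
\tau^{\le r}\eta L\subset\tau^{\le r}L\subset L.
\]
By the definition of $\eta L$ we have $\pi^r\tau^{\le r}L\subset\tau^{\le r}\eta L$. So the first inclusion has a left inverse up to $\pi^r$, and the map it induces on $\rH^i(\fX_C,-/p^n)$ has kernel killed by $\pi^r$. The cone of the second inclusion lies in degrees $\ge r+1$, so its derived reduction modulo $p^n$ lies in degrees $\ge r$. As $i\le r$, the second inclusion is injective on $\rH^i(\fX_C,-/p^n)$.
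\end{proof}

\subsection{Proof of the main theorem}\label{subsec-proof}

It remains to show that $\iota$ is bijective. By Proposition \ref{prop-count} and \eqref{eq-bc}, the length of $T_\cris(M)$ is that of $\rH^i_\cris(X_{W,n}/W_n)$. By \eqref{eq-length} and Lemma \ref{lem-etale}, this is at least the length of $H$. So it suffices to prove that $\iota$ is injective.

Put $B=W(\cO_C^\flat)/\xi^2$, and consider the $B$-modules
\[
Q=\rF^rM_{\cO_C}/\rF^{r+2}M_{\cO_C},\qquad Q'=H\otimes\bigl(\rF^rA_\cris/\rF^{r+2}A_\cris\bigr).
\]
Since $r+2\le p$, it follows from (A1) and \eqref{eq-fil} that both are finite direct sums of modules $B/p^a$, and that $Q/\xi Q=\gr^rM_{\cO_C}$. In particular $Q[p]$ and $Q'[p]$ are free over $B/p=\cO_C^\flat/\xi^2$.

Suppose that $\ker\iota$ contains an element of order $p$, and let $x$ be its image in $V(M,\cO_C)$. Then $x\ne0$ by Proposition \ref{prop-count}, and $\rho_C(x)=0$ in $\rH^i(\cX_C,\rF^r\bbA_n)$ by \eqref{eq-iota}. If $x$ were in $\rF^{r+1}M_{\cO_C}$, then \eqref{eq-divisible} would give $x=\varphi_r(x)=\varphi_{r+1}(px)=0$. So the image of $x$ in $Q[p]$ is not divisible by $\xi$. As $\cO_C^\flat$ is a valuation ring, we can write this image as $cy$, where $c\in\cO_C^\flat$ divides $\xi$ and $y\in Q[p]$ has a unit coordinate. The image $\overline y$ of $y$ in $\gr^rM_{\cO_C}$ then has annihilator exactly $p\cO_C$.

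The class
\[
\rho_C(y)\in\rH^i\bigl(\cX_C,(\rF^r\bbA/\rF^{r+2}\bbA)_n\bigr)
\]
is killed by $p$ and by $c$, hence by $\xi$. By Lemma \ref{lem-almost}, this cohomology group is almost isomorphic to $Q'$. In $Q'$, every element killed by $p$ and $\xi$ is divisible by $\xi$. So $[c']\rho_C(y)$ is divisible by $\xi$ for every nonunit $c'\in\cO_C^\flat$. Since $\xi$ kills $\gr^r\bbA$, it follows that $\gr^r\rho_C$ vanishes on $\fm\,\overline y$. Proposition \ref{prop-HT} now gives $\pi^r\fm\,\overline y=0$, that is, $\pi^r\fm\subset p\cO_C$. This contradicts \eqref{eq-small}, and Theorem \ref{thm-main} is proved. \qed

\appendix

\section{Background on perfectoid rings and the pro-\'etale site}\label{app}

This appendix states the published results used in \S\ref{sec-T} and \S\ref{sec-comp}.

Let $E$ be a perfectoid ring. Its tilt $E^\flat$ is $\xi$-torsion free, $\xi$-adically complete and integrally closed in $E^\flat[1/\xi]$. Finite \'etale $E[1/p]$-algebras are perfectoid, and tilting identifies them with finite \'etale $E^\flat[1/\xi]$-algebras \cite[Lem.~6.2, Thm.~7.9]{Sch12}. The ring $S$ is perfectoid \cite[proof of Thm.~4.9]{Sch13}. Since $\Rbar$ is henselian along $p$, the rings $S[1/p]$ and $\Rbar[1/p]$ have the same finite \'etale algebras \cite[Prop.~7.4]{Sch12}. Hence $\Spec S^\flat[1/\xi]$ is connected and all its finite \'etale covers split.

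For a locally noetherian adic space over $\mathbb Q_p$, the affinoid perfectoid objects form a basis of the pro-\'etale site. The associated topos has enough points, so Godement resolutions exist. An \'etale sheaf has the same \'etale and pro-\'etale cohomology. See \cite[\S\S3--4]{Sch13}.

For a unit $T$ on an open subset of $\fX_C$, the $p$-power roots of $T$ form a torsor under $\Z_p(1)=\epsilon^{\Z_p}$ on the generic fibre. We write $\kappa(T)$ for the image of its class in $\mathrm R^1\nu_*\wh\cO^+$.

\begin{theorem}\label{thm-inputs}
Let $\fX_C$ be a smooth proper formal $\cO_C$-scheme with generic fibre $\cX_C$.
\begin{enumerate}
\item \textup{(\cite[Thm.~5.1]{Sch13})} For every $q$, the kernel and cokernel of
\[
\rH^q(\cX_C,\mathbb F_p)\otimes\cO_C/p\to\rH^q(\cX_C,\wh\cO^+/p)
\]
are killed by $\fm$.
\item \textup{(\cite[Prop.~8.9, Cor.~8.13, with Lem.~6.4]{BMS})} Suppose that the units $T_1,\dots,T_m$ define an \'etale map from an open subset of $\fX_C$ to a formal torus. On this subset, the quotient of $\mathrm R^q\nu_*\wh\cO^+$ by its $(\zeta_p-1)$-torsion is a free $\cO_{\fX_C}$-module. The products $\kappa(T_{b_1})\cdots\kappa(T_{b_q})$ with $b_1<\dots<b_q$ form a basis.
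\end{enumerate}
\end{theorem}

Finally we justify \eqref{eq-H}.

\begin{lemma}\label{lem-etale}
For every $q$, the natural maps identify the four groups
\[
\rH^q_\et(X_{\Rbar[1/p]},\Z/p^n),\quad\rH^q(\cXbar,\Z/p^n),\quad\rH^q_\et(X_{\Kbar},\Z/p^n),\quad\rH^q(\cX_C,\Z/p^n).
\]
\end{lemma}

\begin{proof}
By smooth and proper base change, the higher direct images of $\Z/p^n$ along $X_{R[1/p]}\to\Spec R[1/p]$ are finite and locally constant, with stalks $\rH^q_\et(X_{\Kbar},\Z/p^n)$. Higher direct images of torsion sheaves along a proper morphism commute with analytification \cite[Thm.~3.7.2]{Huber}. This identifies the last two groups. It also shows that the higher direct images along $\cX\to\Spa(R[1/p],R)$ are the same local systems.

A finite $p$-torsion local system has the same cohomology on a noetherian affinoid adic space over $\mathbb Q_p$ as on the spectrum of its ring \cite[Cor.~3.2.2]{Huber}. If the affinoid is connected, this is the cohomology of its fundamental group \cite[Thm.~4.9]{Sch13}. Hence over the universal cover of the base, in both the algebraic and the adic setting, these local systems are constant and have no higher cohomology. The two Leray spectral sequences now identify the first two groups with the last two.
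\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{BdJ} B.~Bhatt and A.~J.~de Jong, \emph{Crystalline cohomology and de Rham cohomology}, arXiv:1110.5001.

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 128 (2018), 219--397.

\bibitem{Brinon} O.~Brinon, \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}, M\'em. Soc. Math. Fr. 112 (2008).

\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem{Faltings} G.~Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 25--80.

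\bibitem{FL} J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 15 (1982), 547--608.

\bibitem{FM} J.-M.~Fontaine and W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. 67 (1987), 179--207.

\bibitem{Huber} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem{IKY} N.~Imai, H.~Kato and A.~Youcis, \emph{An integral analogue of Fontaine's crystalline functor}, arXiv:2504.16282.

\bibitem{Kato} K.~Kato, \emph{On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Adv. Stud. Pure Math. 10 (1987), 207--251.

\bibitem{LiLiu} S.~Li and T.~Liu, \emph{Comparison of prismatic cohomology and derived de Rham cohomology}, arXiv:2012.14064.

\bibitem{LMP} T.~Liu, Y.~S.~Moon and D.~Patel, \emph{Relative Fontaine--Messing theory over power series rings}, arXiv, December 2020.

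\bibitem{Mazur} B.~Mazur, \emph{Frobenius and the Hodge filtration (estimates)}, Ann. of Math. (2) 98 (1973), 58--95.

\bibitem{Min} Y.~Min, \emph{Integral $p$-adic Hodge theory of formal schemes in low ramification}, arXiv:2004.04436.

\bibitem{Sch12} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 116 (2012), 245--313.

\bibitem{Sch13} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, ibid. 4 (2016), e6.

\bibitem{TanTong} F.~Tan and J.~Tong, \emph{Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case}, arXiv:1510.05543.

\bibitem{TVX} G.~Terentiuk, V.~Vologodsky and Y.~Xu, \emph{Prismatic $F$-gauges and Fontaine--Laffaille modules}, arXiv:2402.17755.

\bibitem{Tsuji} T.~Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999), 233--411.

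\end{thebibliography}

\end{document}
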